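# Exact step-size regions for three-function primal–dual splitting methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Yan proved that the primal–dual method PAPC/PDFP²O converges under a sharp step-size condition with constant 4/3. We determine the exact step-size regions of its three standard extensions to problems with an additional convex term $g$: PDFP, PD3O and PDDY/AFBA. PDFP keeps the whole Li–Yan region for every $g$. PD3O and PDDY keep it for every $g$ exactly when $\tau L_f\le 3/2$. For $3/2<\tau L_f<2$, the constant $4/3$ must be replaced by $4(1+2r)/(2+r)^2$, where $r=\sqrt{4-2\tau L_f}$. We also find the exact dependence on the smoothness of $g$, and the exact region of the Condat–Vũ method. Inside each region we prove weak convergence and an $O(1/N)$ ergodic gap bound. At every point outside it, including the boundary, we construct a periodic orbit.

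## 1. Setting and previous results

Let $\mathcal X,\mathcal S$ be real Hilbert spaces, with norms $|\cdot|$. We consider the problem $\min_x f(x)+g(x)+(h\square l)(Ax)$ through its Lagrangian
$$\mathcal L(x,s)=f(x)+g(x)+\langle Ax,s\rangle-h^*(s)-l^*(s).$$
The set $\Omega$ of saddle points is the zero set of the maximal monotone operator
$$\mathcal T(x,s)=\big(\nabla f(x)+\partial g(x)+A^*s\big)\times\big(\partial h^*(s)+\nabla l^*(s)-Ax\big).$$

Fix $L_f,L_{l^*}\in[0,\infty)$, $L_g\in[0,\infty]$ and $L_A>0$. Let $\mathcal P$ be the class of problems such that:

- $f,g,h^*,l^*$ are proper, lower semicontinuous (lsc) and convex;
- $f,g,l^*$ have Lipschitz gradients with constants $L_f,L_g,L_{l^*}$, where $L_g=\infty$ means that $g$ may be nonsmooth and extended-valued;
- $A$ is linear, $\|A\|\le L_A$, and $\Omega\neq\emptyset$.

For step sizes $\tau,\sigma>0$, put
$$L=\tau L_f,\qquad \mu=\sigma L_{l^*},\qquad \lambda=\tau\sigma L_A^2,$$
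$$\mathsf P(x,s)=\operatorname{prox}_{\tau g}(x-\tau\nabla f(x)-\tau A^*s),\qquad 
\mathsf D(s,m)=\operatorname{prox}_{\sigma h^*}(s-\sigma\nabla l^*(s)+\sigma Am).$$
We study four iterations on $\omega_k=(x_k,s_k)$.

**PDFP** [5]:
$$\bar x_k=\mathsf P(x_{k-1},s_{k-1}),\qquad s_k=\mathsf D(s_{k-1},\bar x_k),\qquad x_k=\mathsf P(x_{k-1},s_k).$$

**PD3O** [4]:
$$x_k=\mathsf P(x_{k-1},s_{k-1}),\qquad s_k=\mathsf D\big(s_{k-1},\,2x_k-x_{k-1}-\tau\nabla f(x_k)+\tau\nabla f(x_{k-1})\big).$$

**PDDY/AFBA** [6, 7]:
$$s_k=\mathsf D(s_{k-1},x_{k-1}),\qquad \hat x_k=x_{k-1}-\tau A^*(s_k-s_{k-1}),\qquad x_k=\mathsf P(\hat x_k,s_k).$$

**Condat–Vũ (CV)** [8, 9]:
$$x_k=\mathsf P(x_{k-1},s_{k-1}),\qquad s_k=\mathsf D(s_{k-1},2x_k-x_{k-1}).$$

Where the original method has no $l^*$, we have inserted its gradient as in [1]. For $g=0$, PDFP is exactly the PAPC iteration of Li and Yan [1], whose preconditioners amount to a change of inner products. PD3O and PDDY then also reduce to PAPC, after relabelling the iterates.

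**Previous results.** For $g=0$ and Lipschitz gradients, the main theorem of [1] gives weak convergence under the sharp condition
$$L<2,\qquad \tfrac34\lambda+\tfrac12\mu<1. \tag{1}$$
For $f=l^*=0$, the bound $\lambda<4/3$ is also known, and sharp, for the Chambolle–Pock method [2, 10, 11, 12].

For general $f$ and $g$, with $L<2$ and $\mu=0$, the best conditions we know of are as follows.

- **PDFP:** the classical bound $1$ on $\lambda$ [5].
- **PD3O:** $\lambda\le1$ [4]. Dai and Yan [3] ask whether this can be relaxed.
- **PDDY:** Yan and Li [2] obtained $\lambda<(8-2L)/(6-L)$ and left the gap to (1) open. Dai and Yan [3] obtained Lyapunov descent and ergodic rates in the larger region
$$\lambda<\Lambda_{\rm DY}(L):=\big(2L-3+\sqrt{9-4L}\big)/L.$$
- **CV:** the standard condition $\lambda+L/2<1$ [3, 8].

Dai and Yan [3] also showed, by a two-dimensional example, that PD3O and PDDY do not converge on the whole rectangle $L<2$, $\lambda<4/3$.

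## 2. Main theorem

For $L<2$, define
$$F=\frac2L-1\in(0,\infty],\qquad U=1+\frac{2}{\tau L_g}\in[1,\infty],$$
$$\gamma(U,F)=\begin{cases}\dfrac{\big(\sqrt{1+UF}-2\sqrt{UF}\big)^2}{(1+U)(1+3F)},&UF<1/3,\\[2mm]0,&UF\ge1/3,\end{cases}
\qquad \Lambda_*(U,F)=\frac{4(1-\gamma)}{3-2\gamma}.$$
Set
$$\Lambda=\begin{cases}4/3&\text{for PDFP},\\ \Lambda_*(U,F)&\text{for PD3O and PDDY},\\ \frac43(1-L/2)&\text{for CV}.\end{cases}$$

**Theorem 1.** *Each of the four methods converges weakly to a saddle point, for every problem in $\mathcal P$ and every starting point, if and only if*
$$\boxed{\,L<2\quad\text{and}\quad \frac{\lambda}{\Lambda}+\frac\mu2<1.\,} \tag{2}$$

*Suppose that (2) holds. There is a constant $C$, depending only on $\tau,\sigma$ and the constants defining $\mathcal P$, such that the following hold for every $\omega^\star\in\Omega$, with $D=|\omega_0-\omega^\star|$.*

*(a) The iterates satisfy*
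$$\sup_k|\omega_k-\omega^\star|^2+\sum_{k\ge1}|\omega_k-\omega_{k-1}|^2\le CD^2 .$$

*(b) Let $x_k^\circ=\bar x_k$ for PDFP and $x_k^\circ=x_k$ otherwise. Let $(x_N^{\rm av},s_N^{\rm av})$ be the average of $(x_k^\circ,s_k)$ over $1\le k\le N$. For every $\omega=(x,s)\in\operatorname{dom}g\times\operatorname{dom}h^*$,*
$$\mathcal L(x_N^{\rm av},s)-\mathcal L(x,s_N^{\rm av})\le \frac CN\big(D^2+|\omega-\omega^\star|^2\big).$$

*(c) If $\operatorname{dist}(\omega_k,\Omega)\le\kappa\operatorname{dist}(0,\mathcal T\omega_k)$ for some $\kappa$ and all large $k$, then $\omega_k$ converges strongly and R-linearly. This applies, for example, when $\mathcal T$ is strongly monotone.*

*If (2) fails, some problem in $\mathcal P$ with $\dim\mathcal X\le2$ and $\dim\mathcal S=1$ has a nonconstant orbit of period two.*

For PDFP, condition (2) is (1). Thus the Li–Yan region extends to arbitrary $g$ with no loss. For PD3O and PDDY, taking $L_g=0$ also recovers (1).

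For arbitrary $g$ we have $U=1$. With $r=\sqrt{4-2L}$ we get $F=r^2/(4-r^2)$, and $\gamma=(1-r)^2/(2+r^2)$ for $r<1$. Hence
$$\Lambda_*=\begin{cases}\dfrac43,&L\le\dfrac32,\\[3mm] \dfrac{4(1+2r)}{(2+r)^2},&\dfrac32<L<2.\end{cases} \tag{3}$$

The table compares thresholds on $\lambda$ for arbitrary $g$ and $\mu=0$.

| | $L=1$ | $L=1.5$ | $L=1.875$ | $L=1.98$ |
|---|---|---|---|---|
| PDFP and PD3O, previous | 1 | 1 | 1 | 1 |
| PDDY, previous [3] | 1.236 | 1.155 | 1.053 | 1.010 |
| **PD3O and PDDY, exact** | 4/3 | 4/3 | 1.28 | 1.157 |
| **PDFP, exact** | 4/3 | 4/3 | 4/3 | 4/3 |

The improvement is strict for every $L\in(0,2)$. Indeed, with $t=\sqrt{9-4L}$ we have $4/\Lambda_{\rm DY}=2+4/(1+t)\in(3,4)$. For $L>3/2$, we have $4/\Lambda_*=2+(2+r^2)/(1+2r)$, and $(2+r^2)(1+t)\le(2+r^2)^2<4(1+2r)$.

Our main contribution is the exact regions for PDFP, PD3O and PDDY. The CV case is a short by-product, close in spirit to the analyses of indefinite proximal ADMM in [10, 11].

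**Method.** We use the multipliers of Zames and Falb [13], which were brought into algorithm analysis in [14]. Inequalities between consecutive iterates, which these multipliers encode, also appear in [2, 10, 12]. We derive the PDDY case from the PD3O case by a time-reversal argument, related in spirit to H-duality [15]. The passage from (a) to (b) follows the residual-to-gap idea of [3].

## 3. Two lemmas on multipliers

Sequences are indexed by $\mathbb Z$. We write $\|\cdot\|$ for the $\ell^2$ norm. The letters $C,\varepsilon$ denote positive constants that may change from line to line.

Let $q$ be the delay, $(qw)_k=w_{k-1}$, and put
$$d=1-q,\qquad d^*=1-q^{-1},\qquad \delta=dd^*=d+d^*.$$
Then $0\preceq\delta\preceq4$, $qd^*=-d$, and $\langle w,dw\rangle=\frac12\|dw\|^2$.

A *filter* is an operator $G=\sum_jG_jq^j$ whose coefficients are bounded linear maps with $\sum_j(1+|j|)\|G_j\|<\infty$. Filters commute with $q$ and are bounded on $\ell^1$, $\ell^2$ and $\ell^\infty$. A filter is *causal* if $G_j=0$ for $j<0$. A causal filter also acts on every sequence that vanishes for $k\le0$.

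Let $\Phi(z)=\sum_i\phi_i(z^i)$ on a finite product of Hilbert spaces $\mathcal H_i$. Assume that each $\phi_i:\mathcal H_i\to[0,\infty]$ is convex and lsc, with $\phi_i(0)=0$.

A *multiplier* is a filter $M=\sum_jM_jq^j$ whose coefficients are real matrices satisfying:

1. Every entry is nonpositive, except the diagonal entries of $M_0$.
2. The $(i,i')$ entries vanish unless $(\mathcal H_i,\phi_i)=(\mathcal H_{i'},\phi_{i'})$.
3. The matrix $\bar M=\sum_jM_j$ is invertible and has nonnegative row and column sums.

We say that $M$ *certifies* $G$ if
$$\langle Mw,Gw\rangle\le-\varepsilon\|dw\|^2\qquad\text{for all }w\in\ell^2. \tag{4}$$

**Lemma 2 (stability).** *Let a multiplier $M$ certify a causal filter $G$. Suppose that $z,o,b$ vanish for $k\le0$, that $b\in\ell^1$, and that*
$$o=Gz+b,\qquad o_k\in\partial\Phi(z_k)\quad\text{for all }k.$$
*Then $\|z\|_\infty+\|dz\|\le C\|b\|_1$, where $C$ depends only on $M$ and $\varepsilon$.*

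*Proof.* The diagonal entries $m_i$ of $M_0$ are positive, by conditions 1 and 3. Write $M=\operatorname{diag}(m_i)(I-\Pi)$. The coefficients of $\Pi$ are nonnegative, and their sum $\bar\Pi$ has row sums at most one. Since $I-\bar\Pi$ is invertible, the Perron–Frobenius theorem shows that $\bar\Pi$ has spectral radius less than one.

Fix $N\ge1$. Let $P$ be truncation to $k\le N$, and let $Z_N=\max_{k\le N}|z_k|$. Define
$$w^{(0)}=Pz,\qquad w^{(j+1)}=Pz+(I-P)\Pi w^{(j)}.$$
The componentwise $\ell^1$ norms of the increments are dominated by powers of $\bar\Pi$ applied to a fixed vector. Hence $w^{(j)}$ converges in $\ell^1$ to a sequence $w$ with
$$w_k=z_k\quad(k\le N),\qquad (Mw)_k=0\quad(k>N).$$

Apply the same construction to the finite numbers $\phi_i(z_k^i)$. This gives a nonnegative $\psi\in\ell^1$ with $\psi_k^i=\phi_i(z_k^i)$ for $k\le N$ and $(M\psi)_k=0$ for $k>N$.

Each entry of $\Pi w^{(j)}$ is a countable convex combination of $0$ and entries of $w^{(j)}$. Induction, Jensen's inequality and lower semicontinuity therefore give
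$$|w_k^i|\le Z_N,\qquad \phi_i(w_k^i)\le\psi_k^i,\qquad \phi_i\big((\Pi w)_k^i\big)\le(\Pi\psi)_k^i .$$
For $k\le N$, the subgradient inequality yields
$$\langle o_k^i,(Mw)_k^i\rangle=m_i\langle o_k^i,z_k^i-(\Pi w)_k^i\rangle\ge(M\psi)_k^i.$$
Sum over $i$ and $k\le N$. Since $(M\psi)_k=0$ for $k>N$, and the column sums of $\bar M$ are nonnegative,
$$\sum_{k\le N}\langle o_k,(Mw)_k\rangle\ge\mathbf 1^\top\bar M\sum_k\psi_k\ge0.$$
By causality, $(Gw)_k=o_k-b_k$ for $k\le N$. So (4) gives
$$\varepsilon\|dw\|^2\le\sum_{k\le N}\langle b_k,(Mw)_k\rangle\le C\|b\|_1Z_N.$$

Finally,
$$0=(Mw)_{N+1}=\bar Mz_N+\sum_jM_j(w_{N+1-j}-w_N),$$
and $|w_{N+1-j}-w_N|\le(1+|j|)\|dw\|$. Thus $|z_N|\le C\|dw\|$, and
$$|z_N|^2+\sum_{k\le N}|z_k-z_{k-1}|^2\le C\|b\|_1Z_N\qquad\text{for all }N.$$
Since $Z_N$ is nondecreasing, this implies $Z_N\le C\|b\|_1$. The lemma follows. ∎

Define the *transpose* of a filter by $G^\top=\sum_jG_j^*q^j$. Transposition reverses products and preserves causality.

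**Lemma 3 (transposition).** *Suppose that $G$ is certified by $M=\operatorname{diag}(1+a_id+b_id^*)$, with $a_i,b_i\ge0$. Then, for small $\theta>0$, the filter $M'=(\theta+\delta)(M^*)^{-1}$ is a diagonal multiplier that certifies $G^\top$.*

*Proof.* Each diagonal entry of $M^*$ factors as $m(1-t_+q)(1-t_-q^{-1})$, with $m>0$ and $t_\pm\in[0,1)$. To see this, take the root $m>\max(a_i,b_i)$ of $(m-a_i)(m-b_i)=m$, and put $t_+=b_i/m$, $t_-=a_i/m$.

The inverse of this entry has coefficient $c_0t_\pm^{\,j}$ at $q^{\pm j}$ for $j\ge0$, where $c_0>0$. For $j\ge1$, the corresponding coefficient of $M'$ is
$$c_0t_\pm^{\,j-1}\big(\theta t_\pm-(1-t_\pm)^2\big),$$
which is nonpositive for small $\theta$. The coefficients of $M'$ sum to $\theta I$. So $M'$ is a multiplier.

Let $(Rw)_k=w_{-k}$. Then $G^\top=RG^*R$ and $RM^*=MR$. For $w=M^*v$,
$$\langle(M^*)^{-1}w,G^\top w\rangle=\langle GRv,MRv\rangle\le-\varepsilon\|dv\|^2\le-\varepsilon\|M\|^{-2}\|dw\|^2.$$
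Add $\theta$ times this inequality to the same inequality for $dw$. This gives (4) for $M'$ and $G^\top$. ∎

## 4. The methods as feedback systems

In Sections 4–6 we assume (2).

**Scaling.** Replace $x,s$ by $x/\sqrt\tau,\ s/\sqrt\sigma$, and rescale the functions accordingly. Both step sizes become $1$. The linear operator becomes $K=\sqrt{\tau\sigma}A$, with $\|K\|^2\le\lambda$. The smoothness constants become $L$, $\tau L_g$ and $\mu$.

**Translation.** Move $\omega^\star$ to the origin. From each of $f,g,h^*,l^*$, subtract the supporting affine function given by $0\in\mathcal T\omega^\star$. The iterations keep their form, and $\mathcal L$ changes only by a constant. All four functions are now nonnegative and vanish at $0$.

**Enlarging the constants.** Smoothness constants may always be increased. For PD3O and PDDY with $UF\ge1/3$, replace $F$ by $F_0=\min(F,1/3)$ and $U$ by $1/(3F_0)$. This can only increase $L$ and $L_g$, and it leaves $\Lambda_*=4/3$. So, for these two methods, we may assume that $U,F$ are finite and $UF\le1/3$. Since (2) is strict, we may assume $L,\mu>0$ for all four methods.

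Put $\nu=(U-1)/2$ for PD3O and PDDY, and $\nu=0$ for PDFP and CV.

**The filters.** Write $p=K^*s$. For PDDY, let $y_k=\nabla f(\hat x_k)$ and $n_k=\nabla l^*(s_{k-1})$. For the other methods, let $y_k=\nabla f(x_k)$ and $n_k=\nabla l^*(s_k)$.

For $z=(x,s,y,n)$, define
$$G_{\rm PD3O}=\begin{pmatrix}-d&-qK^*&-q&0\\(1+d)K&-d&-dK&-q\\1&0&-1/L&0\\0&1&0&-1/\mu\end{pmatrix},$$
$$G_{\rm PDDY}=\begin{pmatrix}-d&-(1+d)K^*&-1&0\\qK&-d&0&-1\\q&-dK^*&-1/L&0\\0&q&0&-1/\mu\end{pmatrix}.$$
The filter $G_{\rm CV}$ is $G_{\rm PD3O}$ with the entry $-dK$ replaced by $0$. For PDFP, take $z=(x,\bar x,s,y,n)$ and
$$G_{\rm PDFP}z=\Big(-dx-p-qy,\ \ qx-\bar x-qp-qy,\ \ -ds-qn+K\bar x,\ \ x-\frac yL,\ \ s-\frac n\mu\Big).$$

Let $u,\bar u,v$ denote the components of $Gz$ in the positions of $x,\bar x,s$. Along an orbit, the proximal steps say precisely that
$$u_k\in\partial g(x_k),\qquad \bar u_k\in\partial g(\bar x_k),\qquad v_k\in\partial h^*(s_k)\qquad(k\ge1).$$

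Attach the following functions to the components:
$$\phi_x=\Big(g^*-\frac\nu2|\cdot|^2\Big)^*,\quad \phi_{\bar x}=g,\quad \phi_s=h^*,\quad \phi_y=f^*-\frac{|\cdot|^2}{2L},\quad \phi_n=l^{**}-\frac{|\cdot|^2}{2\mu}.$$
The conjugate of a convex function with $L$-Lipschitz gradient is $1/L$-strongly convex [16, Theorem 18.15]. Hence $g^*-\frac\nu2|\cdot|^2$ and all the functions above are convex and lsc. Each has minimum value $0$ at the origin. Moreover,
$$u\in\partial g(x)\ \Longrightarrow\ u\in\partial\phi_x(x-\nu u),\qquad y=\nabla f(x)\ \Longrightarrow\ x-y/L\in\partial\phi_y(y),$$
and similarly for $n$. When $\nu=0$, we have $\phi_x=g$.

Let $E$ be the projection onto the first component. The filter $I-\nu EG$ is block triangular, with diagonal $(1+\nu d,1,\dots,1)$. It therefore has a causal inverse filter. Put
$$\widehat G=G(I-\nu EG)^{-1}.$$

**Lemma 4.** *If some multiplier certifies $\widehat G$, then Theorem 1(a) holds.*

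*Proof.* For $k\ge1$, let $z_k$ and $o_k$ be the values of $z$ and $Gz$ along the orbit. Set both to zero for $k\le0$. Then $o=Gz+b$, where $b$ is supported at $k=1$ and $|b_1|\le CD$.

The sequence $\tilde z=z-\nu Eo$ satisfies $o_k\in\partial\Phi(\tilde z_k)$. Also,
$$z=(I-\nu EG)^{-1}(\tilde z+\nu Eb),\qquad o=\widehat G\tilde z+(b+\nu\widehat GEb).$$
Lemma 2 gives $\|\tilde z\|_\infty+\|d\tilde z\|\le CD$. The first identity transfers this bound to $z$. ∎

## 5. The certificates

In this section, $z$ is an arbitrary $\ell^2$ sequence. All multipliers and constants depend only on $L,\mu,\lambda,\nu$.

For $N=1+cd+a\delta$ with $a,c\ge0$, define
$$\mathcal D_{N,\mu}(s,n)=\langle Ns,-ds-qn\rangle+\langle N^*n,s-n/\mu\rangle .$$

**Lemma 5.** *For $\mu'>\mu>0$,*
$$\mathcal D_{N,\mu}(s,n)\le-\frac12\Big(1-\frac{\mu'}2\Big)\Big[(1+2c)\|ds\|^2+a\|d^2s\|^2\Big]-\Big(\frac1\mu-\frac1{\mu'}\Big)\|n\|^2 .$$

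*Proof.* We have
$$\mathcal D_{N,\mu}=-\langle Ns,ds\rangle+\langle Ns,dn\rangle-\langle Nn,n\rangle/\mu.$$
The first term is $-\frac12$ times the bracket. For the others,
$$\langle Ns,dn\rangle=\langle d^*s,n\rangle+c\langle ds,dn\rangle+a\langle\delta s,dn\rangle,\qquad \langle Nn,n\rangle=\|n\|^2+\Big(\frac c2+a\Big)\|dn\|^2.$$
Three applications of Young's inequality bound $\langle Ns,dn\rangle-\langle Nn,n\rangle/\mu'$ by $\mu'/4$ times the bracket. Finally, use $\langle Nn,n\rangle\ge\|n\|^2$. ∎

### 5.1. PDFP

Put
$$H=1+\tfrac12d,\qquad N=H^*H=1+\tfrac34\delta,\qquad e=\bar x-x,$$
and define
$$Mz=\big(Nx-\tfrac12(1+q^{-1})e,\ \ 2e,\ \ Ns,\ \ Ny,\ \ Nn\big).$$
At time $k$, the first component is
$$3x_k-\tfrac34x_{k-1}-\tfrac14x_{k+1}-\tfrac12\bar x_k-\tfrac12\bar x_{k+1}.$$
The $(x,\bar x)$ block of $\bar M$ is $\begin{pmatrix}2&-1\\-2&2\end{pmatrix}$, and $\phi_x=\phi_{\bar x}=g$. So $M$ is a multiplier.

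Let $t=-dx-qy=q(d^*x-y)$. Then $u=t-p$ and $\bar u=u+dp-e$. Expanding gives
$$\langle Mz,Gz\rangle=\langle Nx,t\rangle+\langle Ny,x-y/L\rangle+\big\langle e,\ 2\bar u-\tfrac12(1+q)u+Np\big\rangle+\mathcal D_{N,\mu}(s,n).$$
The first two terms sum to $-\frac12\|Ht\|^2-(\frac1L-\frac12)\|Hy\|^2$. Since $N-H+2d=\frac32H^*d$, the third term equals
$$\langle e,\ Ht+\tfrac32H^*dp\rangle-2\|e\|^2.$$
Choose $\mu'>\mu$ with $1-\mu'/2>\frac34\lambda$. Lemma 5 bounds the last term by
$$-\tfrac38\|H^*dp\|^2-\varepsilon\big(\|ds\|^2+\|n\|^2\big).$$
Completing squares,
$$\langle Mz,Gz\rangle\le-\tfrac12\|Ht-e\|^2-\tfrac38\|H^*dp-2e\|^2-\Big(\frac1L-\frac12\Big)\|Hy\|^2-\varepsilon\big(\|ds\|^2+\|n\|^2\big).$$
Since $L<2$ and $H^*H\succeq1$, the squares on the right control $ds$, $n$ and $y$. They then control $e$, $t$, $dx=-t-qy$ and $d\bar x=dx+de$, in that order. Thus $M$ certifies $G=\widehat G$.

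### 5.2. The identity behind PD3O

Let $U\ge1$ and $F>0$ be any numbers with $UF<1/3$. Define
$$\rho=\big(\sqrt{1+UF}+\sqrt{UF}\big)^2,\qquad \alpha=\frac{3-\rho}{2\rho(1+U)},\qquad \beta=\frac{3-\rho}{2(1+3F)},\qquad c=\frac12-\alpha\beta. \tag{5}$$
Then $1+4F\le\rho<3$ and $(\rho-1)^2=4\rho UF$. Also, $(3-\rho)/\sqrt\rho=2\sqrt{1+UF}-4\sqrt{UF}$. It follows that
$$0<2\alpha\le\beta<1,\qquad c>0,\qquad \alpha\beta=\gamma(U,F),\qquad \Lambda_*(U,F)=\frac{1+2c}{1+c}. \tag{6}$$

Substituting (5) gives
$$\frac1\alpha-2+2U+\alpha(1+U)=\frac{6U}{3-\rho}+\frac{9(\rho-1)^2}{2\rho(3-\rho)}=\frac{3U}\beta,$$
$$\frac1\beta-2-2F+\beta(1+3F)=\frac{2\rho F}{3-\rho}+\frac{(\rho-1)^2}{2(3-\rho)}=\frac F\alpha .$$
Equivalently,
$$U(3-2\beta-\alpha\beta)=\frac{\beta(1-\alpha)^2}{\alpha},\qquad F(1+2\alpha-3\alpha\beta)=\frac{\alpha(1-\beta)^2}{\beta}. \tag{7}$$

Define
$$M_x=1+cd^*+(1-\beta)\delta,\qquad M_s=1+cd,\qquad M_y=1+cd^*+2\alpha(1-\beta)d .$$

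The next identity gives convergence when $q$ is the delay, and the counterexample when $q=-1$.

**Lemma 6.** *Let $q$ be any orthogonal operator on a real Hilbert space, and define $d,d^*,\delta$ from $q$ as before. For vectors $x,u,y$, put*
$$p=d^*x-q^{-1}u-y,\qquad \xi=d^*x+\frac{d^*u}{2\alpha}-\frac y\beta,$$
$$\begin{aligned}Q={}&(1+c)\|dp\|^2-2\langle M_sp,(1+d)x-dy\rangle\\&-2\big\langle M_x\big(x-\tfrac{U-1}2u\big),u\big\rangle-2\big\langle M_yy,\,x-\tfrac{1+F}2y\big\rangle .\end{aligned}$$
*Then*
$$Q=2\alpha\beta\|\xi\|^2+\frac{U-1}4\|(1+q)u\|^2+\frac14\Big(1+F-\frac{2\alpha}\beta\Big)\|(1+q)y\|^2 . \tag{8}$$
*In particular, $Q\ge2\alpha\beta\|\xi\|^2$.*

*Proof.* Write
$$Q=\langle x,Q_{xx}x\rangle+\langle u,Q_{uu}u\rangle+\langle y,Q_{yy}y\rangle+2\langle u,Q_{ux}x\rangle+2\langle y,Q_{yx}x\rangle+2\langle y,Q_{yu}u\rangle,$$
with self-adjoint diagonal coefficients. Let $\operatorname{sym}B=(B+B^*)/2$. We use
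$$\operatorname{sym}d=\delta/2,\qquad d^2=\delta d-\delta,\qquad (d^*)^2=\delta d^*-\delta,$$
and their consequence
$$W:=M_s^*(1+d)-(1+c)\delta d^*=q^{-1}(1+cd^*+\delta).$$
Substituting the definition of $p$ gives
$$\begin{aligned}
Q_{xx}&=(1+c)\delta^2-2\operatorname{sym}(d+d^2+c\delta+c\delta d)=(1-2c)\delta=2\alpha\beta\,\delta,\\
Q_{ux}&=qW-M_x=\beta\delta,\\
Q_{yx}&=W+M_s(d^*)^2-M_y^*=\big(2c-1-2\alpha(1-\beta)\big)d^*=-2\alpha d^*,\\
Q_{yu}&=q^{-1}\big((1+c)\delta-d^*M_s\big)=q^{-1}d=-d^*,\\
Q_{uu}&=(1+c)\delta+(U-1)\big(1+(1-\beta+c/2)\delta\big),\\
Q_{yy}&=-c\delta+(1+F)\big(1+(\alpha(1-\beta)+c/2)\delta\big).
\end{aligned}$$
The first four coefficients agree with those of $2\alpha\beta\|\xi\|^2$. The two remainders are
$$Q_{uu}-\frac{\beta}{2\alpha}\delta\qquad\text{and}\qquad Q_{yy}-\frac{2\alpha}\beta .$$
Both are affine polynomials in $\delta$. At $\delta=0$ they equal $U-1$ and $1+F-2\alpha/\beta$. At $\delta=4$ they equal
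$$2\Big[U(3-2\beta-\alpha\beta)-\frac{\beta(1-\alpha)^2}\alpha\Big]\qquad\text{and}\qquad 2\Big[F(1+2\alpha-3\alpha\beta)-\frac{\alpha(1-\beta)^2}\beta\Big],$$
which vanish by (7). Since $4-\delta=(1+q)^*(1+q)$, this proves (8). The coefficients in (8) are nonnegative by (6). ∎

### 5.3. PD3O

By continuity, choose $F'\in(0,F)$ and $\mu'>\mu$ such that
$$\frac{\lambda}{\Lambda_*(U,F')}+\frac{\mu'}2<1.$$
Apply Section 5.2 to the pair $(U,F')$, and set
$$M=\operatorname{diag}(M_x,M_s,M_y,M_s^*).$$
Since $\delta=d+d^*$, this is a multiplier of the form required in Lemma 3.

The first row of $G_{\rm PD3O}$ reads $u=-dx-qp-qy$. This is the relation $p=d^*x-q^{-1}u-y$ of Lemma 6. By Lemma 5 and (6),
$$\mathcal D_{M_s,\mu}(s,n)\le-\frac{1+c}2\|dp\|^2-\varepsilon\big(\|ds\|^2+\|n\|^2\big).$$
Using $1/L=(1+F)/2$ and $\langle M_yy,y\rangle\ge\|y\|^2$, we obtain
$$\begin{aligned}
&\langle M(I-\nu EG)z,Gz\rangle\\
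&\quad=\langle M_x(x-\nu u),u\rangle+\langle M_sp,(1+d)x-dy\rangle+\langle M_yy,x-y/L\rangle+\mathcal D_{M_s,\mu}(s,n)\\
&\quad\le-\tfrac12Q-\tfrac12(F-F')\|y\|^2-\varepsilon\big(\|ds\|^2+\|n\|^2\big)\\
&\quad\le-\varepsilon\big(\|\xi\|^2+\|y\|^2+\|ds\|^2+\|n\|^2\big).
\end{aligned} \tag{9}$$

It remains to control $dx$. Eliminating $u$ from $\xi$ gives
$$2\alpha\xi=\big(q-(1-2\alpha)\big)d^*x+dp+dy-\frac{2\alpha}\beta y.$$
Since $q$ is an isometry and $0<2\alpha<1$, the first term has norm at least $2\alpha\|dx\|$. Hence
$$\|dx\|\le C\big(\|\xi\|+\|ds\|+\|y\|\big).$$
So the right side of (9) is at most $-\varepsilon\|dz\|^2$. Substitute $w=(I-\nu EG)z$ and use $\|dw\|\le C\|dz\|$. This shows that $M$ certifies $\widehat G_{\rm PD3O}$.

### 5.4. PDDY

Let $J=\operatorname{diag}(-1,1,1,-1)$. Comparing the two matrices in Section 4 shows that
$$G_{\rm PDDY}=J\,G_{\rm PD3O}^\top J .$$
For $G=G_{\rm PD3O}$ we have
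$$\widehat G^\top=(I-\nu G^\top E)^{-1}G^\top=G^\top(I-\nu EG^\top)^{-1}.$$
Since $J$ commutes with $E$, it follows that $\widehat G_{\rm PDDY}=J\widehat G_{\rm PD3O}^\top J$.

By Lemma 3 and Section 5.3, a diagonal multiplier certifies $\widehat G_{\rm PD3O}^\top$. This multiplier commutes with $J$, so it also certifies $\widehat G_{\rm PDDY}$.

### 5.5. Condat–Vũ

Let $N=1+\delta/2$ and $M=\operatorname{diag}(N,1,N,1)$. Since $1+d-q^{-1}N=\delta(1-q^{-1}/2)$,
$$\langle Mz,Gz\rangle=\mathcal D_{N,L}(x,y)+\mathcal D_{1,\mu}(s,n)+\langle dp,(1-q^{-1}/2)dx\rangle .$$
Put $\Xi=(\|dx\|^2+\frac12\|d^2x\|^2)^{1/2}$. Because $\|d\|\le2$,
$$\|(1-q^{-1}/2)dx\|^2=\tfrac14\|dx\|^2+\tfrac12\|d^2x\|^2\le\tfrac34\Xi^2.$$
Choose $L'\in(L,2)$ and $\mu'\in(\mu,2)$ with $\frac34\lambda<(1-L'/2)(1-\mu'/2)$. By Lemma 5,
$$\langle Mz,Gz\rangle\le-\tfrac12\big(1-\tfrac{L'}2\big)\Xi^2-\tfrac12\big(1-\tfrac{\mu'}2\big)\|ds\|^2+\sqrt{\tfrac34\lambda}\;\Xi\,\|ds\|-\varepsilon\big(\|y\|^2+\|n\|^2\big).$$
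The quadratic form in $(\Xi,\|ds\|)$ is negative definite. So $M$ certifies $G=\widehat G$.

By Lemma 4, Theorem 1(a) now holds for all four methods.

## 6. Weak convergence and rates

We return to an actual orbit. Write $\Delta x_k=x_k-x_{k-1}$, and similarly for the other sequences. Put $\eta_k=|\omega_k-\omega_{k-1}|^2$.

**Residuals.** Let $\tilde y_k$ be the gradient of $f$ used in the $k$th primal update. The formulas of Section 4 give
$$\begin{aligned}
u_k+\tilde y_k+K^*s_k&=-\Delta x_k+\chi K^*\Delta s_k,\\
v_k+\nabla l^*(s_{k-1})-Kx_k^\circ&=-\Delta s_k+\chi K\Delta x_k-\chi'K\Delta y_k.
\end{aligned} \tag{10}$$
Here $(\chi,\chi')$ is $(0,0)$ for PDFP, $(1,1)$ for PD3O, $(-1,0)$ for PDDY, and $(1,0)$ for CV. Terms containing $\chi'$ are present only for PD3O.

For PDFP, nonexpansiveness of the proximal map gives $|\bar x_k-x_k|\le|K^*\Delta s_k|$. In every method, $\tilde y_k$ is the gradient at a point within $C\sqrt{\eta_k}$ of both $x_k$ and $x_k^\circ$. Hence (10) implies
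$$\operatorname{dist}(0,\mathcal T\omega_k)^2\le C\eta_k. \tag{11}$$

**A one-step gap inequality.** Fix $\omega=(x,s)\in\operatorname{dom}g\times\operatorname{dom}h^*$. We have
$$g(x_k^\circ)-g(x)\le\langle u_k,x_k^\circ-x\rangle+C\eta_k.$$
This is immediate when $x_k^\circ=x_k$. For PDFP it follows from
$$g(\bar x_k)-g(x)\le\langle\bar u_k,\bar x_k-x_k\rangle+\langle u_k,x_k-x\rangle$$
and $\bar u_k-u_k=K^*\Delta s_k-(\bar x_k-x_k)$.

For $h^*$, use the subgradient inequality at $s_k$. For $f$, use the standard estimate
$$f(a)-f(x)\le\langle\nabla f(b),a-x\rangle+\tfrac L2|a-b|^2,$$
and use the same estimate for $l^*$. Adding these four inequalities gives
$$\begin{aligned}\mathcal L(x_k^\circ,s)-\mathcal L(x,s_k)\le{}&\langle u_k+\tilde y_k+K^*s_k,\ x_k^\circ-x\rangle\\&+\langle v_k+\nabla l^*(s_{k-1})-Kx_k^\circ,\ s_k-s\rangle+C\eta_k.\end{aligned}$$

Define
$$V_k(\omega)=\tfrac12|\omega_k-\omega|^2-\chi\langle K(x_k-x),s_k-s\rangle+\chi'\langle Ky_k,s_k-s\rangle .$$
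Substituting (10) and expanding the difference $V_{k-1}-V_k$ yields
$$\mathcal L(x_k^\circ,s)-\mathcal L(x,s_k)\le V_{k-1}(\omega)-V_k(\omega)+\epsilon_k, \tag{12}$$
where $\epsilon_k=C\eta_k+C\chi'|y_{k-1}|\sqrt{\eta_k}$ does not depend on $\omega$.

**Summability of the errors.** We claim that $\sum_k\epsilon_k\le CD^2$. If $\chi'=0$, this is (a).

For PD3O, take $\omega=0$ in (12). The left side is at least $f(x_k)\ge|y_k|^2/(2L)$, and $|V_k(0)|\le CD^2$ by (a). Put $Y_N=\sum_{k=0}^N|y_k|^2$. Summation and the Cauchy–Schwarz inequality give
$$Y_N\le CD^2+CD\sqrt{Y_N}.$$
Thus $Y_N\le CD^2$. This proves the claim, and also shows that $y_k\to0$.

**Proof of (b).** By (a), $|V_k(\omega)|\le C(D^2+|\omega|^2)$. Sum (12) over $1\le k\le N$ and apply Jensen's inequality.

**Weak convergence.** The orbit is bounded. By (11) and maximal monotonicity, all its weak cluster points lie in $\Omega$.

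For $\omega\in\Omega$, the left side of (12) is nonnegative. Since $V_k(\omega)$ is bounded and $\epsilon_k$ is summable, $V_k(\omega)$ converges.

Let $\omega=(x,s)$ and $\omega'=(x',s')$ be weak cluster points, and put
$$B=\begin{pmatrix}I&-\chi K^*\\-\chi K&I\end{pmatrix}.$$
Then
$$V_k(\omega)-V_k(\omega')=\langle\omega_k,B(\omega'-\omega)\rangle+\text{constant}+o(1).$$
Passing to the limit along the two subsequences gives
$$|\omega-\omega'|^2=2\chi\langle K(x-x'),s-s'\rangle.$$
The set of saddle points is a product set on which $\mathcal L$ is constant. Hence
$$\langle K(x-x'),s-s'\rangle=\mathcal L(x,s)-\mathcal L(x',s)-\mathcal L(x,s')+\mathcal L(x',s')=0.$$
So $\omega=\omega'$, and the whole orbit converges weakly.

**Proof of (c).** Let $R_k=\sum_{j>k}\eta_j$. Apply (a) to the orbit started at $\omega_k$, and minimize over $\omega^\star$. Together with the error bound and (11), this gives, for large $k$,
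$$R_k\le C\operatorname{dist}(\omega_k,\Omega)^2\le C\kappa^2\eta_k=C\kappa^2(R_{k-1}-R_k).$$
Thus $R_k$ decays geometrically, and so does $|\omega_k-\omega_{k-1}|$. This proves (c).

## 7. Periodic orbits when (2) fails

We use the scaling of Section 4, with the original smoothness constants.

If $L\ge2$, take $\mathcal X=\mathcal S=\mathbb R$, $f(x)=x^2$, $g=h^*=l^*=0$ and $K=0$. Every method gives $x_k=-x_{k-1}$.

Now suppose that $L<2$ and
$$\zeta:=\frac{2\lambda}\Lambda+\mu-2\ge0.$$

**Reduction to the primal updates.** In each method, the dual update has the form $s_k=\mathsf D(s_{k-1},m_k)$. It suffices to find admissible $f,g$, both minimized at $0$, and a vector $p\neq0$ with the following property:

> (∗) When $K^*s_k=(-1)^kp$, the primal updates have a solution that alternates in sign, with $m_k=(-1)^km$ and $\langle p,m\rangle=\frac2\Lambda|p|^2$.

Indeed, take
$$\mathcal S=\mathbb R,\qquad K=\sqrt\lambda\,\Big\langle\frac p{|p|},\cdot\Big\rangle,\qquad l^*(s)=\frac\mu2s^2,\qquad h^*(s)=\frac\zeta2s^2,\qquad s_k=(-1)^k\frac{|p|}{\sqrt\lambda}.$$
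Then $K^*s_k=(-1)^kp$ and $Km_k=(2\lambda/\Lambda)s_k$. Therefore
$$(1+\zeta)s_k=(1-\mu)s_{k-1}+Km_k,$$
which is the dual update. The origin is a saddle point, so the problem belongs to $\mathcal P$.

**One-dimensional cases.** Take $\mathcal X=\mathbb R$, $g=0$ and $p=1$.

- For PDFP, take $f=0$ and $x_0=-1/2$. Then $m=3/2$.
- For CV, take $f(x)=Lx^2/2$ and $x_0=1/(2-L)$. Then $m=3/(2-L)$.
- For PD3O with $UF\ge1/3$, take $f=0$ and $x_0=1/2$. Then $m=3/2$.
- For PDDY with $UF\ge1/3$, take $f=0$ and $x_0=-3/2$. Then $m=3/2$.

In each case $m=2/\Lambda$, so (∗) holds.

**PD3O with $UF<1/3$.** Use the parameters (5), and put
$$k_1=1+(U-1)\alpha,\qquad k_2=1-(1+F)\beta.$$
Since $F<1/3$,
$$1\le k_1<\frac{3+\rho}{2\rho},\qquad 0<k_2<\frac\rho3.$$
Thus $k_1k_2<1$. There are therefore linearly independent $u',y'\in\mathbb R^2$ with
$$|u'|^2=1/k_1,\qquad |y'|^2=1/k_2,\qquad \langle u',y'\rangle=1.$$
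Set
$$x=\tfrac12(y'-u'),\qquad u=\alpha u',\qquad y=\beta y',\qquad p=2x+u-y.$$
Then $p=(1-\beta)y'-(1-\alpha)u'\ne0$, and
$$\langle x,u\rangle=\frac{U-1}2|u|^2,\qquad \langle x,y\rangle=\frac{1+F}2|y|^2. \tag{13}$$

Define
$$f=\frac L2\Big\langle\frac y{|y|},\cdot\Big\rangle^2,\qquad 
g=\begin{cases}\dfrac{\tau L_g}2\Big\langle\dfrac u{|u|},\cdot\Big\rangle^2,&L_g<\infty,\\[3mm] \text{the indicator function of }u^\perp,&L_g=\infty.\end{cases}$$
By (13), $\nabla f(x)=y$ and $u\in\partial g(x)$. Since $u=-2x+p+y$, the sequence $x_k=(-1)^kx$ solves the primal update of PD3O, with $m=3x-2y$.

Apply Lemma 6 on $\mathbb R^2$ with $q=-1$. Here $\xi=2x+u/\alpha-y/\beta=0$, so $Q=0$. By (13), the last two terms in the definition of $Q$ vanish. Therefore
$$\langle p,3x-2y\rangle=\frac{2(1+c)}{1+2c}|p|^2=\frac2{\Lambda_*}|p|^2, \tag{14}$$
which is (∗).

**PDDY with $UF<1/3$.** Use the same $f,g,p$. Let $S=\nabla^2f$ and $R=(2I-S+\partial g)^{-1}$. We have $2I-S\succ0$, and $g$ is either a convex quadratic or the indicator of a subspace. So $R$ is a symmetric linear map. By construction, $Rp=x$.

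A sequence $x_k=(-1)^kx'$ solves the primal updates of PDDY exactly when $x'=-R(3I-2S)p$. For this method, $m=-x'$. By symmetry and (14),
$$\langle p,m\rangle=\langle(3I-2S)Rp,\,p\rangle=\langle3x-2y,p\rangle=\frac2{\Lambda_*}|p|^2.$$
So (∗) holds in this case too. This completes the proof of Theorem 1. ∎
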